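\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.5cm, right=2.5cm, top=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\mathrm{dom}}

\title{Regular matrices of unbounded operators via coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X,Y$ be Banach spaces and let $\I,\J$ be ideals on the nonnegative integers.
Leonetti characterized the matrices $A$ of possibly unbounded linear operators from
$X$ to $Y$ which are $(\I,\J)$-regular with respect to a linear operator $T$, that is,
which send each bounded $\I$-convergent sequence $\bm{x}$ to a bounded sequence with
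$$
\J\text{-}\lim A\bm{x}=T(\I\text{-}\lim \bm{x}).
$$
We give a short self-contained proof. A pigeonhole argument for the fair coin measure
replaces K\"othe--Toeplitz duals, the Lorentz--Macphail theorem, and the
Banach--Steinhaus theorem. A variant proves the companion theorems for unbounded
sequences, and extends them from strongly selective ideals to all rapid$^+$
$P^+$-ideals.
\end{abstract}

\maketitle

\section{Introduction}

A summability method given by a real matrix $A=(a_{n,k})$ is \emph{regular} when it sums
each convergent sequence to its ordinary limit. The Silverman--Toeplitz theorem tells us
how to recognize such methods, see \cite[Theorem 2.3.7]{Boos}:

\begin{thm}\label{thm:ST}
The regularity of $A=(a_{n,k})$ is equivalent to the three conditions
$$
\sup\nolimits_n\sum\nolimits_k|a_{n,k}|<\infty,\qquad
\lim\nolimits_n\sum\nolimits_k a_{n,k}=1,\qquad
\lim\nolimits_n a_{n,k}=0 \text{ for each }k.
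$$
\end{thm}

Three generalizations are relevant here. First, Robinson \cite{Robinson} allowed the
entries to be linear operators on a Banach space, with no continuity assumption. Lorentz
and Macphail \cite{LM} derived his theorem from a boundedness principle for operators
which are continuous only on certain closed subspaces; see \cite{Maddox} for an
exposition and \cite{Ptak,Swartz} for related principles, obtained by sliding humps and
by the Antosik--Mikusi\'nski matrix theorem. Second, Connor and Leonetti \cite{CL}
replaced ordinary limits by ideal limits for scalar matrices. Third, Leonetti
\cite[Theorem 2.5]{Leo} found a common extension of both results. It is stated as Theorem
\ref{thm:main} below, and has since been applied in \cite{Leo25}.

Our purpose is to give a simpler proof of this last theorem. Its difficult part is that,
after deleting finitely many columns, the rows of a regular matrix have uniformly bounded
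group norms. The proof in \cite{Leo}, which follows the route of Lorentz and Macphail,
has four steps. The description of the K\"othe--Toeplitz dual of $c(X)$ gives each row a
tail of finite group norm. The Banach--Steinhaus theorem makes each row continuous on a
closed subspace, depending on the row. The Lorentz--Macphail theorem provides one
subspace for all rows. A second use of the Banach--Steinhaus theorem gives the uniform
bound.

We need none of these steps, and we use neither Baire category nor a recursive
construction. Informally, we apply $A$ to a random subseries of $\sum_j\bm{u}^j$, where
the $\bm{u}^j$ are small finitely supported sequences. For some $m$, the result has norm
at most $m$ with probability greater than $1/2$. Hence, for each $j$, two such outcomes
differ only in the $j$th toss, and subtracting them gives $\|A\bm{u}^j\|\le 2m$.
Unbounded entries do no harm, since the argument asks only for measurability. The one
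outside ingredient is the existence of the fair coin measure on $\{0,1\}^\omega$.

The pigeonhole idea is classical. It underlies Steinhaus' theorem on difference sets
\cite{Steinhaus}, its applications to subseries and to measurable additive maps
\cite{Labuda}, and the symmetry arguments for random series in \cite[Chapter 2]{Kahane}.
A deterministic relative is the choice of signs in Sokal's proof of the uniform
boundedness theorem \cite{Sokal}. Our contribution is to observe that it applies directly
to matrices of unbounded operators.

With uniform random variables in place of coins, we also obtain
\cite[Theorems 2.14 and 2.21]{Leo} under a weaker hypothesis, and without the ideal
Banach--Steinhaus theorem of De Bondt and Vernaeve \cite{DV}; see Theorem
\ref{thm:unbounded}. Both theorems are proved in Section \ref{sec:proofs}. For Theorem
\ref{thm:main}, only Lemmas \ref{lem:borel} and \ref{lem:coin} are needed.

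\section{Notations and Main Results}

We keep the notation of \cite{Leo}. An \emph{ideal} $\I$ on $\omega=\{0,1,\ldots\}$ is a
family of subsets of $\omega$, stable under subsets and finite unions, such that
$\omega\notin\I$ and $\I$ includes the family $\Fin$ of finite sets. We write $\I^+$ for
the family of sets not in $\I$, and $\I^\star$ for that of the complements of sets in
$\I$. For a sequence $\bm{x}=(x_k)$ in a Banach space $V$, we put
$\|\bm{x}\|:=\sup_k\|x_k\|$, and $\I\text{-}\lim\bm{x}=\eta$ means that
$\{k:\|x_k-\eta\|>\varepsilon\}\in\I$ for each $\varepsilon>0$.

The spaces $\ell_\infty(V)$, $c(V,\I)$, $c_0(V,\I)$, and $c_{00}(V,\I)$ consist of the
sequences which are, respectively, bounded, $\I$-convergent, $\I$-convergent to $0$, and
supported on a set in $\I$. A superscript $b$ indicates intersection with
$\ell_\infty(V)$, and the ideal is omitted when it is $\Fin$.

Throughout, $X,Y$ are Banach spaces, $\I,\J$ are ideals on $\omega$, and
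$\mathcal{L}(X,Y)$ is the space of all linear operators from $X$ to $Y$, bounded or not.
We fix $T\in\mathcal{L}(X,Y)$ and a matrix $A=(A_{n,k}:n,k\in\omega)$ with entries in
$\mathcal{L}(X,Y)$. Its domain $\dom(A)$ is the vector space of all $\bm{x}\in X^\omega$
for which every series
$$
A_n\bm{x}:=\sum\nolimits_k A_{n,k}x_k
$$
converges in norm; in that case $A\bm{x}:=(A_n\bm{x}:n\in\omega)$. The notation
$A\in(\mathcal{A},\mathcal{B})$ means that $\mathcal{A}\subseteq\dom(A)$ and that $A$
maps $\mathcal{A}$ into $\mathcal{B}$. Lastly, the \emph{group norm} of the $k$th tail of
the $n$th row is
$$
\|A_{n,\ge k}\|:=\sup\{\|A_n\bm{u}\|:\bm{u}\in c_{00}(X),\ \|\bm{u}\|\le 1,\
u_i=0\text{ for all }i<k\}\in[0,\infty].
$$

\subsection{Bounded to Bounded case}

\begin{defi}
The matrix $A$ is \emph{$(\I,\J)$-regular with respect to $T$} if it belongs to
$(c^b(X,\I),c^b(Y,\J))$ and each $\bm{x}\in c^b(X,\I)$ satisfies
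\begin{equation}\label{eq:limit}
\J\text{-}\lim A\bm{x}=T(\I\text{-}\lim\bm{x}).
\end{equation}
\end{defi}

The main result is \cite[Theorem 2.5]{Leo}:

\begin{thm}\label{thm:main}
The matrix $A$ is $(\I,\J)$-regular with respect to $T$ if and only if the following
hold for some $k_0\in\omega$\textup{:}
\begin{enumerate}[label={\rm (T\arabic*)}]
\item\label{T1} $\sup_n\|A_{n,\ge k_0}\|<\infty$\textup{;}
\item\label{T2} $\sup_n\|A_{n,k}x\|<\infty$ whenever $x\in X$ and $k<k_0$\textup{;}
\item\label{T3} $c^b(X,\I)\subseteq\dom(A)$\textup{;}
\item\label{T4} $\J\text{-}\lim_n\sum_kA_{n,k}x=Tx$ for each $x\in X$\textup{;}
\item\label{T5} $A\in(c^b_{00}(X,\I),c_0(Y,\J))$\textup{.}
\end{enumerate}
When all the entries of $A$ are bounded, one can take $k_0=0$.
\end{thm}

\subsection{Bounded to Unbounded and Unbounded to Unbounded cases}

If $A\bm{x}$ is allowed to be unbounded, a hypothesis on $\J$ is needed. Ours is:
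\begin{enumerate}[label={\rm (D)}]
\item\label{D} For each decreasing sequence $(S_j)$ in $\J^+$, there are $n_j\in S_j$
such that $\{n_j:j\in\omega\}\in\J^+$.
\end{enumerate}
In \cite{Leo}, the ideal $\J$ is assumed to be \emph{strongly selective}: for each such
$(S_j)$ there is a set $\{s_0<s_1<\cdots\}\in\J^+$ with $s_{j+1}\in S_{s_j}$ for all $j$.
This implies \ref{D}, with $n_j:=s_{j+1}$.

\begin{rmk}
Property \ref{D} says exactly that $\J$ is a rapid$^+$ $P^+$-ideal. Here $P^+$ means
that, for each decreasing $(S_j)$ in $\J^+$, there is $S\in\J^+$ with every
$S\setminus S_j$ finite; and rapid$^+$ means that, given $S\in\J^+$ and
$m_0<m_1<\cdots$, there is a subset $\{n_0<n_1<\cdots\}\in\J^+$ of $S$ with
$n_j\ge m_j$ for all $j$. Indeed, these two properties, applied in turn with $m_j$ so
large that $S\cap[m_j,\infty)\subseteq S_j$, give \ref{D}. Conversely, the set in \ref{D}
witnesses $P^+$, and \ref{D} applied to $S_j:=S\cap[m_j,\infty)$ gives a subset of $S$ in
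$\J^+$ with at most $j$ elements below $m_j$ for each $j$.
\end{rmk}

As in \cite{Leo}, condition \ref{T1} is now relaxed to:
\begin{enumerate}[label={\rm (T1$^\flat$)}]
\item\label{T1flat} $\sup_{n\in J_0}\|A_{n,\ge k_0}\|<\infty$ for some $J_0\in\J^\star$,
and each $n\notin J_0$ admits $f(n)\in\omega$ with $\|A_{n,\ge f(n)}\|<\infty$.
\end{enumerate}

\begin{thm}\label{thm:unbounded}
Assume that $\J$ has property \ref{D}.
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{partBU} Every $\bm{x}\in c^b(X,\I)$ lies in $\dom(A)$ and satisfies
\eqref{eq:limit} if and only if \ref{T1flat}, \ref{T3}, \ref{T4}, and \ref{T5} hold for
some $k_0\in\omega$.
\item\label{partUU} The same equivalence holds if $c^b(X,\I)$ and $c^b_{00}(X,\I)$ are
replaced by $c(X,\I)$ and $c_{00}(X,\I)$ everywhere, including in \ref{T3} and \ref{T5}.
\end{enumerate}
When all the entries of $A$ are bounded, one can take $k_0=0$ and $f=0$ in both parts.
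\end{thm}

For strongly selective $\J$, these are \cite[Theorems 2.14 and 2.21]{Leo}. We show in
Section \ref{sec:closing} that \ref{D} is also necessary for part \ref{partBU}.

\section{Preliminaries}

Applying the definition of the group norm to partial sums, we see that
\begin{equation}\label{eq:basic}
\|A_n\bm{x}\|\le\sum\nolimits_{k<k_0}\|A_{n,k}x_k\|+M\|\bm{x}\|
\end{equation}
whenever $\bm{x}\in\dom(A)$ is bounded and $\|A_{n,\ge k_0}\|\le M<\infty$.

In order to treat bounded and unbounded entries at once, define for $j\in\omega$
$$
d_j:=\begin{cases}0&\text{if all the entries of $A$ are bounded,}\\
j&\text{otherwise.}\end{cases}
$$

\begin{lem}\label{lem:borel}
Assume that $c_0(X)\subseteq\dom(A)$. For each $j\in\omega$, let $\bm{u}^j$ satisfy
\begin{equation}\label{eq:blocks}
\bm{u}^j\in c_{00}(X),\qquad \|\bm{u}^j\|\le 2^{-j},\qquad
u^j_k=0\ \text{ for all }k<d_j.
\end{equation}
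Then $\bm{x}(t):=\sum_jt_j\bm{u}^j$ belongs to $c_0(X)$ for each $t\in[0,1]^\omega$, and
each function $t\mapsto\|A_n\bm{x}(t)\|$ is Borel for the product topology.
\end{lem}

\begin{proof}
The series converges in the Banach space $c_0(X)$, uniformly in $t$, so each coordinate
$x_k(t)$ is continuous in $t$. So is $A_{n,k}x_k(t)$: this is clear if all the entries
are bounded, and otherwise it equals the finite sum $\sum_{j\le k}t_jA_{n,k}u^j_k$.
Hence $\|A_n\bm{x}(t)\|=\lim_m\|\sum_{k\le m}A_{n,k}x_k(t)\|$ is a pointwise limit of
continuous functions.
\end{proof}

\section{Key tools}

\begin{lem}\label{lem:coin}
If $A\in(c_0(X),\ell_\infty(Y))$, then $\sup_n\|A_{n,\ge d_j}\|<\infty$ for some
$j\in\omega$.
\end{lem}

\begin{proof}
Otherwise, for each $j$ there is $\bm{u}^j$ as in \eqref{eq:blocks} with
$\|A\bm{u}^j\|\ge j$. Let $\mu$ be the fair coin measure on $\{0,1\}^\omega$. By Lemma
\ref{lem:borel} and the hypothesis, the sets
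$$
C_m:=\{t\in\{0,1\}^\omega:\|A_n\bm{x}(t)\|\le m\text{ for all }n\},\qquad m\in\omega,
$$
are Borel and increase to $\{0,1\}^\omega$. Hence $\mu(C_m)>1/2$ for some $m$. Fix
$j>2m$. Flipping the $j$th coordinate preserves $\mu$, so $C_m$ meets its image under
this flip. That is, there are $s,t\in C_m$ which differ exactly in the $j$th coordinate.
Then
$$
j\le\|A\bm{u}^j\|=\|A\bm{x}(s)-A\bm{x}(t)\|\le 2m,
$$
a contradiction.
\end{proof}

The next variant is used only for Theorem \ref{thm:unbounded}, where a prescribed
sequence of rows has to be large at a single point. For bounded operators, conclusions of
this kind follow from Ball's plank theorem \cite{Ball}; a similar use of the
Borel--Cantelli lemma appears in \cite[Section 4.4]{GR}.

\begin{lem}\label{lem:uniform}
Assume that $c_0(X)\subseteq\dom(A)$, and let $(n_j)$ be a sequence in $\omega$,
repetitions allowed, with $\|A_{n_j,\ge d_j}\|>4^j$ for all $j$. Then
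$\lim_j\|A_{n_j}\bm{x}\|=\infty$ for some $\bm{x}\in c_0(X)$.
\end{lem}

\begin{proof}
For each $j$, pick $\bm{u}^j$ as in \eqref{eq:blocks} with $\|A_{n_j}\bm{u}^j\|\ge 2^j$.
Let $\lambda$ be the product Lebesgue measure on $[0,1]^\omega$. By Lemma
\ref{lem:borel}, the set
$$
D_j:=\{t\in[0,1]^\omega:\|A_{n_j}\bm{x}(t)\|\le j\}
$$
is Borel. If $s,t\in D_j$ agree outside the $j$th coordinate, then
$$
2^j|s_j-t_j|\le\|A_{n_j}\bm{x}(s)-A_{n_j}\bm{x}(t)\|\le 2j.
$$
Thus $\lambda(D_j)\le 2j/2^j$ by Fubini's theorem. By the Borel--Cantelli lemma, some $t$
lies in only finitely many $D_j$, and we take $\bm{x}:=\bm{x}(t)$.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textsc{If part.} This is the usual splitting argument, as in \cite{Leo}. Put
$M:=\sup_n\|A_{n,\ge k_0}\|$, and let $\bm{x}\in c^b(X,\I)$ have $\I$-limit $\eta$. The
sequence $A\bm{x}$ exists by \ref{T3}, and it is bounded by \eqref{eq:basic}, \ref{T1},
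and \ref{T2}. Given $\varepsilon>0$, the set
$$
E:=\{k\in\omega:k<k_0\text{ or }\|x_k-\eta\|>\varepsilon\}
$$
belongs to $\I$. Write $\bm{x}=\bm{\eta}+\bm{v}+\bm{w}$, where
$\bm{\eta}:=(\eta,\eta,\ldots)$, $\bm{v}$ vanishes off $E$, and $\bm{w}$ vanishes on $E$.
All three summands lie in $c^b(X,\I)\subseteq\dom(A)$. Moreover,
$\bm{v}\in c^b_{00}(X,\I)$, $\|\bm{w}\|\le\varepsilon$, and $w_k=0$ for $k<k_0$. Applying
\eqref{eq:basic} to $\bm{w}$, we get
\begin{equation}\label{eq:split}
\|A_n\bm{x}-T\eta\|\le\|A_n\bm{\eta}-T\eta\|+\|A_n\bm{v}\|+M\varepsilon
\end{equation}
for all $n$. By \ref{T4} and \ref{T5}, the right-hand side is at most $(M+2)\varepsilon$
for all $n$ outside a set in $\J$. Hence $\J\text{-}\lim A\bm{x}=T\eta$.

\medskip

\textsc{Only If part.} Condition \ref{T3} is contained in the definition of regularity.
Testing that definition on sequences with one nonzero term, on constant sequences, and on
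$c^b_{00}(X,\I)$ gives \ref{T2} for every $k_0$, \ref{T4}, and \ref{T5}, respectively.
Since $c_0(X)\subseteq c^b(X,\I)$, Lemma \ref{lem:coin} gives \ref{T1} with $k_0=d_j$ for
some $j$. If all the entries are bounded, this $k_0$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
\textsc{If part.} Put $M:=\sup_{n\in J_0}\|A_{n,\ge k_0}\|$ and split $\bm{x}$ as above.
In part \ref{partUU}, the three summands lie in $c(X,\I)$ and $\bm{v}\in c_{00}(X,\I)$,
as the modified conditions require. In both parts \eqref{eq:split} holds for all
$n\in J_0$, which gives \eqref{eq:limit} because $J_0\in\J^\star$.

\medskip

\textsc{Only If part.} Conditions \ref{T3}--\ref{T5}, in either version, follow as above.
To prove \ref{T1flat}, consider the decreasing sequence of sets
$$
S_j:=\{n\in\omega:\|A_{n,\ge d_j}\|>4^j\}.
$$
No $n$ lies in every $S_j$, by Lemma \ref{lem:uniform} applied to the constant sequence
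$n_j=n$. So we can set $f(n):=d_j$ for some $j$ with $n\notin S_j$.

Suppose that every $S_j$ is in $\J^+$, and choose $n_j\in S_j$ as in \ref{D}. Lemma
\ref{lem:uniform} yields $\bm{x}\in c_0(X)$ such that $\|A_n\bm{x}\|\ge 1$ for all but
finitely many $n$ in the set $\{n_j:j\in\omega\}\in\J^+$. This contradicts
$\J\text{-}\lim A\bm{x}=0$. Hence $S_j\in\J$ for some $j$, and \ref{T1flat} holds with
$k_0:=d_j$ and $J_0:=\omega\setminus S_j$. If all the entries are bounded, then $k_0=0$
and $f=0$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

We end with two complements, which play no role in the proofs above.

\begin{rmk}
Theorem \ref{thm:unbounded}\ref{partBU} fails for every ideal $\J$ without property
\ref{D}; compare the characterization of rapid$^+$ $P^+$-ideals in
\cite[Theorem 5.1]{DV}. Let $(S_j)$ witness the failure of \ref{D}, and put
$g(n):=\max(\{0\}\cup\{j\le n:n\in S_j\})$. Take $X=\ell_1$, $Y=\mathbf{R}$, $T=0$, and
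$$
A_{n,k}z:=2^{-k}g(n)z(n),\qquad z\in\ell_1.
$$
Since $\|A_{n,\ge k}\|\ge 2^{-k}g(n)$ and $g\ge j$ on $S_j\setminus[0,j)\in\J^+$,
condition \ref{T1flat} fails for every $k_0$.

On the other hand, let $\bm{x}\in\ell_\infty(X)$ and $\varepsilon>0$. We have
$A_n\bm{x}=g(n)z(n)$ with $z:=\sum_k2^{-k}x_k\in\ell_1$, so $1/g$ is summable on
$E:=\{n:|A_n\bm{x}|>\varepsilon\}$. If $E$ is infinite, enumerate it as $(n_j)$ with
$g(n_j)$ nondecreasing. Monotonicity and summability give $j/g(n_j)\to0$, so
$n_j\in S_j$ for all large $j$. By the choice of $(S_j)$, we get $E\in\J$. Therefore
$\J\text{-}\lim A\bm{x}=0$ for every bounded $\bm{x}$.
\end{rmk}

\begin{rmk}
Let $(M_n)$ be a decreasing sequence of closed subspaces of $X$, and let
$T_n\in\mathcal{L}(X,Y)$ be bounded on $M_n$. Assume that, for each $x\in X$, the
sequence $(T_nx)$ is bounded on some set in $\J^\star$. The ideal Lorentz--Macphail
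theorem \cite[Theorem 3.6]{Leo} states that, if $\J$ is strongly selective, then
$$
S_j:=\{n\in\omega:T_n\text{ is unbounded on }M_j\}\in\J\quad\text{for some }j.
$$
It is asked in \cite[Section 6]{Leo} whether this holds for all rapid$^+$ $P^+$-ideals,
and whether it characterizes them. In fact $P^+$ suffices, as it does for a related
statement on continuous seminorms in \cite[Section 3]{DV}.

Indeed, if every $S_j$ is in $\J^+$, pick $S\subseteq S_0$ in $\J^+$ with every
$S\setminus S_j$ finite. For $n\in S$, let $g(n)$ be the largest $j$ with $n\in S_j$,
which exists because $n\notin S_n$. Choose $u_n\in M_{g(n)}$ with $\|u_n\|\le2^{-n}$ and
$\|T_nu_n\|\ge2^n$, and put $x(t):=\sum_{n\in S}t_nu_n$ for $t\in[0,1]^\omega$. Each
$M_j$ is closed and contains all but finitely many $u_n$, so $t\mapsto T_jx(t)$ is
continuous. As in Lemma \ref{lem:uniform}, the set $\{t:\|T_nx(t)\|\le n\}$ has measure
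at most $2n/2^n$ for $n\in S$. Hence, for some $t$, we have $\|T_nx(t)\|>n$ for all large
$n\in S$, a contradiction.

Thus the first question has a positive answer. The second has a negative one, since the
ideal $\{S\subseteq\omega:\sum_{n\in S}1/(n+1)<\infty\}$ is $P^+$ but not rapid$^+$, see
\cite[Section 2]{DV}.
\end{rmk}

\end{document}
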